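\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\un}{\mathsf{u}}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\Tri}{\{0,\un,1\}}
\newcommand{\MUX}{\mathsf{MUX}}
\newcommand{\der}{\mathsf{d}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\kw}{\mathsf{KW}^{\un}}
\newcommand{\B}{\mathcal{B}}

\title{Hazard-free Formulas Below the Multiplexer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
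\maketitle

\begin{abstract}
We prove that every nonconstant Boolean function on $n$ variables has a hazard-free De Morgan formula of size $O(n\,(5/2)^n)$. The best previous bound was $2\cdot 3^n-1$. It is due to Ikenmeyer, Komarath, and Saurabh, and it is the exact complexity of the multiplexer with $n$ selector bits. Hence every $n$-bit function is exponentially easier than this multiplexer.

Our formulas come from a three-round protocol for the hazard-free Karchmer-Wigderson game. We show that (1) alternation depth $3$ suffices for the new bound, (2) the base $5/2$ is optimal among all disjunctions and conjunctions of unate formulas, and (3) the hazard-free depth of the multiplexer is $n\log_2 3+O(1)$, where the previous upper bound was $2n+1$.
\end{abstract}

\section{Introduction}

In this paper we give the first exponential improvement over $3^n$ for the size of hazard-free formulas that compute an arbitrary Boolean function.

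Hazards are modeled in Kleene's three-valued logic \cite{Kle52}. Besides $0$ and $1$, a wire may carry an unstable value $\un$. With the order $0<\un<1$, the gate $\wedge$ takes the minimum, the gate $\vee$ takes the maximum, and $\neg$ exchanges $0$ with $1$ and fixes $\un$. A \emph{resolution} of $\alpha\in\Tri^n$ is a Boolean string obtained by replacing each $\un$ with $0$ or $1$. A formula for $f\colon\Bool^n\to\Bool$ is \emph{hazard-free} if it has a stable output on every $\alpha$ such that $f$ is constant on the resolutions of $\alpha$. For instance, $(\neg s\wedge x_0)\vee(s\wedge x_1)$ outputs $\un$ when $s=\un$ and $x_0=x_1=1$, although both resolutions give $1$. The formula
\begin{equation}\label{eq:mux1}
(\neg s\wedge x_0)\vee\bigl(x_1\wedge(x_0\vee s)\bigr)
\end{equation}
computes the same Boolean function and is hazard-free.

Huffman \cite{Huf57} showed that the disjunction of all prime implicants of a function is hazard-free. Ikenmeyer et al.\ \cite{IKLLMS19} proved that hazard-free and monotone complexity agree on monotone functions, and introduced \emph{hazard-derivatives} to transfer monotone lower bounds to other functions. Ikenmeyer, Komarath, and Saurabh \cite{IKS23} characterized hazard-free formula size and depth by a Karchmer-Wigderson game \cite{KW90}. Their main application is the multiplexer $\MUX_n$, which has $n$ selector bits and $2^n$ data bits and outputs the selected data bit. Writing $\size^\un$ and $\depth^\un$ for the optimal hazard-free formula size and depth, they proved
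\begin{equation}\label{eq:iks}
\size^\un(\MUX_n)=2\cdot3^n-1,\qquad \log_2(2\cdot 3^n-1)\le\depth^\un(\MUX_n)\le 2n+1 .
\end{equation}

\subsection{Universal Upper Bounds}

How large must a hazard-free formula be in the worst case over all $n$-bit functions? If hazards are allowed, the answer is $\Theta(2^n/\log n)$ \cite{RS42,Lup60}. For hazard-free circuits it is $\Theta(2^n/n)$ \cite{Juk21}. For hazard-free formulas, the best known lower bound is the counting bound $\Omega(2^n/\log n)$, and Huffman's construction gives the upper bound $O(\sqrt n\,3^n)$.

Substituting a truth table for the data bits in \eqref{eq:iks} improves the upper bound to $2\cdot3^n-1$ \cite{IKS23}. Since \eqref{eq:iks} is exact, a better formula for the multiplexer cannot give further progress. London Arazi and Shpilka \cite{LS25} proved the bound $2^{(1+o(1))n}$ for a \emph{random} function and asked for the worst-case value. To our knowledge, $2\cdot 3^n-1$ has remained the best bound that holds for all functions.

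Our main result, Theorem~\ref{thm:main}, is that every nonconstant $f\colon\Bool^n\to\Bool$ satisfies
\[
\size^\un(f)\le\frac n5\Bigl(\frac52\Bigr)^{n}+n2^{n-1},
\qquad
\depth^\un(f)\le n\log_2\frac52+\log_2n+3 .
\]
The size bound is smaller than $2\cdot3^n-1$ for every $n\ge1$, and asymptotically it is smaller by a factor $\Omega((6/5)^n/n)$. So, as a universal device, the multiplexer is exponentially wasteful for \emph{every} function. This possibility was raised in \cite{IKS23}. Our formulas have alternation depth $3$, whereas alternation depth $2$ requires size $\Omega(3^n/n)$ (Remark~\ref{rem:two}).

The proof uses two earlier ideas. From \cite{LS25} we take the plan of letting Alice announce a resolution $a$ of her input and then playing the monotone game for the hazard-derivative at $a$. From Aaronson \cite{Aar03} we take a bound on the total number of minimal sensitive blocks of a function. On their own, these two ideas give $3^n$ again, up to a polynomial factor. The new step is the choice of $a$. Alice rounds all her unstable bits \emph{away from a fixed point $z$}. Then only the blocks that point from $a$ towards $z$ are needed, and for a random $z$ a block of size $m$ does so with probability $2^{-m}$.

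\subsection{Tight Bounds}

In Section~\ref{sec:mux} we apply the same rounding to the multiplexer. This gives hazard-free formulas of size $O(n3^n)$ and alternation depth $3$, and of size $O(3^n)$ and alternation depth $5$. For comparison, the optimal size at alternation depth $2$ is $4^n+2n3^{n-1}$ \cite{IKS23}, and the recursive formula of optimal size in \cite{IKS23} has alternation depth linear in $n$. As a consequence we close the gap in \eqref{eq:iks} up to an additive constant (Theorem~\ref{thm:muxdepth}):
\[
n\log_23\;\le\;\depth^\un(\MUX_n)\;\le\;n\log_23+11 .
\]

In Section~\ref{sec:unate} we show that the base $5/2$ is inherent in the shape of our formulas. A formula is \emph{unate} if no variable occurs in it both negated and unnegated. Huffman's formulas, those obtained from derivatives in \cite{LS25}, and ours are all disjunctions or conjunctions of unate formulas. We prove that the worst-case hazard-free size in this class is $(5/2)^n$ up to polynomial factors, even when the unate subformulas have arbitrary depth (Theorem~\ref{thm:unate}). This lower bound does not apply to unrestricted hazard-free formulas. For those, we leave open where between $2$ and $5/2$ the optimal base lies.

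\section{Preliminaries}

\paragraph{Formulas.}
A \emph{De Morgan formula} is a binary tree with $\wedge$ and $\vee$ at the inner nodes and literals at the leaves. Its \emph{size} is the number of leaves, and its \emph{depth} is the maximum number of gates on a path from the root to a leaf. Its \emph{alternation depth} is the maximum number of runs of equal gates on such a path. We write $\size^+$ for monotone formula size. Formulas contain no constants, so we consider only nonconstant functions. Empty conjunctions and disjunctions inside an expression are omitted.

The associative, distributive, and De Morgan laws hold over $\Tri$. The following two facts hold by induction on the formula.
\begin{itemize}
\item[(F1)] If the output is stable, then replacing some unstable inputs by stable ones does not change it.
\item[(F2)] Raising the values of some leaves in the order $0<\un<1$ does not lower the output.
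\end{itemize}
Size bounds turn into depth bounds by a standard lemma, which we prove in Section~\ref{sec:balance}.

\begin{lemma}\label{lem:balance}
Every formula of size $s$ and alternation depth at most $d$ can be rearranged, using only associativity and commutativity, to have depth at most $\log_2s+d$.
\end{lemma}

\paragraph{Implicants and Implicates.}
A string $\alpha\in\Tri^n$ is an \emph{implicant} of $f$ if $f$ is $1$ on all its resolutions, and an \emph{implicate} if $f$ is $0$ on all of them. An implicant or implicate is \emph{prime} if it ceases to be one whenever a stable entry is replaced by $\un$. The resolutions of $\alpha$ form a \emph{subcube} whose set of directions is $U(\alpha):=\{i\mid\alpha_i=\un\}$. Boolean strings are their own resolutions. Therefore $F$ is a hazard-free formula for $f$ if and only if
\begin{equation}\label{eq:criterion}
F(\alpha)=1\text{ for all implicants }\alpha\qquad\text{and}\qquad F(\beta)=0\text{ for all implicates }\beta .
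\end{equation}
By (F1), such a formula outputs $\un$ on all other inputs.

\paragraph{Communication.}
In the game $\kw_f$ of \cite{IKS23}, Alice holds an implicant $\alpha$ and Bob holds an implicate $\beta$. They must find a coordinate $i$ with $\{\alpha_i,\beta_i\}=\Bool$. Protocols for this game correspond to hazard-free formulas, with $\vee$ gates for the moves of Alice and $\wedge$ gates for the moves of Bob. We use the game to explain our constructions, and we verify each formula directly through \eqref{eq:criterion}.

\section{Hazard-Derivatives and Minimal Blocks}\label{sec:blocks}

For $a\in\Bool^n$ and $T\subseteq[n]$, let $a^T$ be $a$ with the bits in $T$ flipped. Following Nisan \cite{Nis91}, we call $T$ a \emph{sensitive block} of $f$ at $a$ if $f(a^T)\ne f(a)$. It is a \emph{minimal block} if no proper subset is a sensitive block. Let $\B(a)$ be the set of minimal blocks at $a$. The hazard-derivative $\der f(a;y)$ of \cite{IKLLMS19} is the monotone function of $y\in\Bool^n$ that is $1$ if and only if $\{i\mid y_i=1\}$ contains a sensitive block at $a$. Thus $\B(a)$ is its set of minterms.

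Let $\ell_{a,i}$ be the literal of $x_i$ that is true at $a$. For $\beta\in\Tri^n$ put
\[
D(a,\beta):=\{i\mid \beta_i=1-a_i\}=\{i\mid \ell_{a,i}(\beta)=0\}.
\]
The players see the sensitive blocks at $a$ in opposite ways.

\begin{proposition}\label{prop:sides}
Let $f(a)=1$.
\begin{enumerate}
\item[(a)] If $a$ is a resolution of an implicant $\alpha$, then $U(\alpha)$ contains no sensitive block at $a$.
\item[(b)] If $\beta$ is an implicate, then $D(a,\beta)$ is a sensitive block at $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $T\subseteq U(\alpha)$ the string $a^T$ is a resolution of $\alpha$, so $f(a^T)=1$. The string $a^{D(a,\beta)}$ agrees with $\beta$ in every stable position of $\beta$. It is therefore a resolution of $\beta$, and $f$ is $0$ on it.
\end{proof}

One point can have $\binom nm$ minimal blocks of size $m$, but the average point has exponentially fewer. Aaronson \cite{Aar03} observed this in the analysis of an algorithm for block sensitivity. We include the proof of the one-sided form that we need.

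\begin{lemma}\label{lem:count}
For $1\le m\le n$, there are at most $\binom nm2^{n-m}$ pairs $(a,T)$ with $f(a)=1$, $T\in\B(a)$, and $|T|=m$.
\end{lemma}
\begin{proof}
Map $(a,T)$ to the $m$-dimensional subcube $Q=\{a^S\mid S\subseteq T\}$. By minimality, $a^T$ is the only zero of $f$ in $Q$. So $Q$ determines $T$ as its set of directions, and it determines $a$ as the corner opposite to its only zero. The map is therefore injective, and there are $\binom nm2^{n-m}$ subcubes of dimension $m$.
\end{proof}

Summing over $m$ gives about $3^n$. Hence we cannot afford to write out all minterms of all derivatives. The next section shows how to omit most of them.

\section{Hazard-Free Formulas for All Boolean Functions}\label{sec:main}

\begin{theorem}\label{thm:main}
Every nonconstant $f\colon\Bool^n\to\Bool$ has a hazard-free De Morgan formula of alternation depth at most $3$, of size at most
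\[
\frac n5\Bigl(\frac52\Bigr)^{n}+n2^{n-1},
\]
and of depth at most $n\log_2(5/2)+\log_2n+3$.
\end{theorem}

We construct one formula for each point $z\in\Bool^n$. All of them are hazard-free, and we then show that one of them is small.

\subsection{A three-round protocol}

Fix $z\in\Bool^n$. For $a\in\Bool^n$, the set $D(a,z)$ consists of the coordinates in which $a$ and $z$ differ. The players solve $\kw_f$ on input $(\alpha,\beta)$ as follows.
\begin{enumerate}
\item Alice replaces each $\alpha_i=\un$ by $1-z_i$ and sends the resulting point $a$. Now both players know that $U(\alpha)\subseteq D(a,z)$.
\item If $D(a,\beta)$ has an element outside $D(a,z)$, then Bob announces it as the answer. Otherwise he sends a minimal block $T\in\B(a)$ with $T\subseteq D(a,\beta)\subseteq D(a,z)$.
\item Alice announces an element of $T\setminus U(\alpha)$.
\end{enumerate}
The corresponding formula is
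\begin{equation}\label{eq:formula}
F_z:=\bigvee_{a\in f^{-1}(1)}G_{z,a},
\qquad\text{where}\qquad
G_{z,a}:=\bigwedge_{i\notin D(a,z)}\ell_{a,i}\ \wedge\bigwedge_{\substack{T\in\B(a)\\ T\subseteq D(a,z)}}\ \bigvee_{i\in T}\ell_{a,i}.
\end{equation}

\begin{lemma}\label{lem:correct}
For every $z\in\Bool^n$, the formula $F_z$ is a hazard-free formula for $f$.
\end{lemma}
\begin{proof}
We check \eqref{eq:criterion}. Let $\beta$ be an implicate and let $a\in f^{-1}(1)$. If some $i\in D(a,\beta)$ lies outside $D(a,z)$, then the factor $\ell_{a,i}$ of $G_{z,a}$ is $0$ at $\beta$. Otherwise $D(a,\beta)\subseteq D(a,z)$. By Proposition~\ref{prop:sides}(b), the set $D(a,\beta)$ contains some $T\in\B(a)$. The clause of $T$ occurs in $G_{z,a}$, and all its literals are $0$ at $\beta$. In both cases $G_{z,a}(\beta)=0$, so $F_z(\beta)=0$. Since $f$ has an implicate, this argument also shows that each $G_{z,a}$ has at least one factor.

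Let $\alpha$ be an implicant, and let $a$ be its resolution with $a_i=1-z_i$ for all $i\in U(\alpha)$. Then $f(a)=1$, and $\ell_{a,i}(\alpha)=1$ for all $i\notin U(\alpha)$. Since $U(\alpha)\subseteq D(a,z)$, every factor $\ell_{a,i}$ with $i\notin D(a,z)$ is $1$ at $\alpha$. By Proposition~\ref{prop:sides}(a), every $T\in\B(a)$ has an element outside $U(\alpha)$, so its clause is $1$ at $\alpha$ as well. Hence $G_{z,a}(\alpha)=1$ and $F_z(\alpha)=1$.
\end{proof}

\subsection{Choosing the point $z$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $z$, the number of leaves in \eqref{eq:formula} outside the clauses is at most
\[
\sum_{a\in\Bool^n}\bigl(n-|D(a,z)|\bigr)=n2^{n-1}.
\]
Now choose $z$ uniformly at random. A pair $(a,T)$ with $f(a)=1$ and $T\in\B(a)$ contributes $|T|$ leaves if $z_i\ne a_i$ for all $i\in T$, and no leaves otherwise. The first case has probability $2^{-|T|}$. By Lemma~\ref{lem:count}, the expected number of leaves in clauses is at most
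\[
\sum_{m=1}^n m\,2^{-m}\binom nm2^{n-m}
=2^n\sum_{m=1}^nm\binom nm4^{-m}
=2^n\cdot\frac n4\Bigl(\frac54\Bigr)^{n-1}
=\frac n5\Bigl(\frac52\Bigr)^n .
\]
So for some $z$ the formula $F_z$ has the claimed size. It is hazard-free by Lemma~\ref{lem:correct}, and its alternation depth is at most $3$. Its size is at most $n(5/2)^n$, so Lemma~\ref{lem:balance} gives the bound on the depth.
\end{proof}

\begin{example}
The choice of $z$ matters. Let $3$ divide $n$, and let $f(x)=1$ if and only if $x$ has more than $n/3$ ones. For $z=0^n$, the formula $F_z$ has $\binom n{n/3}(2^{2n/3}-1)=\Theta(3^n/\sqrt n)$ clauses. For $z=1^n$ it has none, because turning zeros into ones never changes the value of $f$ from $1$ to $0$.
\end{example}

\begin{remark}\label{rem:two}
Two rounds do not suffice. There are functions $g$ on $n-1$ variables with $\Omega(3^n/n)$ prime implicants \cite{CM78}. Then $f=g\oplus x_n$ has at least as many prime implicants and at least as many prime implicates. In a hazard-free DNF, each prime implicant $\alpha$ must make some term equal to $1$, and by primality this term consists of exactly the literals that are $1$ at $\alpha$. Dually, a hazard-free CNF needs a clause for each prime implicate. So every hazard-free formula of alternation depth $2$ for $f$ has size $\Omega(3^n/n)$.
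\end{remark}

\section{Hazard-Free Formulas for the Multiplexer Function}\label{sec:mux}

We identify a Boolean string of length $n$ with the set of positions of its ones. The multiplexer then has selector variables $s_1,\dots,s_n$ and data variables $x_P$ for $P\subseteq[n]$, and $\MUX_n(s,x)=x_{\{i\mid s_i=1\}}$. A ternary input $(\alpha,\xi)$ is an implicant if and only if $\xi_P=1$ for all resolutions $P$ of $\alpha$. It is an implicate if and only if $\xi_P=0$ for all of them.

\subsection{Alternation depth three}

We run the protocol of Section~\ref{sec:main} on the selector bits, with $z=0^n$. The data bits are now part of the input, so Bob does not pass to a minimal block. The resulting formula is
\begin{equation}\label{eq:muxformula}
\Phi:=\bigvee_{A\subseteq[n]}\Bigl(\bigwedge_{i\notin A}\neg s_i\ \wedge\ M_A\Bigr),
\qquad\text{where}\qquad
M_A:=\bigwedge_{T\subseteq A}\Bigl(x_{A\setminus T}\vee\bigvee_{i\in T}s_i\Bigr).
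\end{equation}
For $n=1$ this is \eqref{eq:mux1}, which has the optimal size $5$.

\begin{proposition}\label{prop:mux3}
The formula $\Phi$ is a hazard-free formula for $\MUX_n$. It has alternation depth $3$ and size $(n/3+1)3^n+n2^{n-1}$.
\end{proposition}
\begin{proof}
Let $(\alpha,\xi)$ be an implicant and put $A=\{i\mid\alpha_i\ne0\}$. Then $\neg s_i$ is $1$ for all $i\notin A$. Let $T\subseteq A$. If $\alpha_i=1$ for some $i\in T$, then the clause of $T$ in $M_A$ is $1$. Otherwise $T\subseteq U(\alpha)$. Then $A\setminus T$ is a resolution of $\alpha$, so $\xi_{A\setminus T}=1$ and the clause is again $1$. Hence $\Phi(\alpha,\xi)=1$.

Let $(\beta,\eta)$ be an implicate and let $A$ be arbitrary. If $\beta_i=1$ for some $i\notin A$, then $\neg s_i$ is $0$. Otherwise put $T=\{i\in A\mid\beta_i=0\}$. Then $A\setminus T$ is a resolution of $\beta$, so $\eta_{A\setminus T}=0$ and the clause of $T$ is $0$. Hence $\Phi(\beta,\eta)=0$.

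There are $n2^{n-1}$ negated leaves. There are $3^n$ pairs $T\subseteq A$, each with one data leaf, and the sum of $|T|$ over these pairs is $n3^{n-1}$.
\end{proof}

\subsection{Formulas of nearly optimal depth}

Proposition~\ref{prop:mux3} and Lemma~\ref{lem:balance} already give depth $n\log_23+\log_2n+O(1)$. To remove the term $\log_2 n$, we group the clauses of $M_A$ so that each clause shares all but two of its selector literals with its group. The groups come from syndromes, as in Lupanov's use of Hamming codes in formula synthesis \cite{Lup60}. The asymmetric covering codes of \cite{CEK02} could be used instead, but the following direct argument is enough.

\begin{lemma}\label{lem:cores}
For every set $A$ of size $w$ there is a map $c\colon2^A\to2^A$ such that $c(T)\subseteq T$ and $|T\setminus c(T)|\le2$ for all $T\subseteq A$, and such that its image $\mathcal R$ satisfies $\sum_{R\in\mathcal R}|R|\le54\cdot2^w$.
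\end{lemma}
\begin{proof}
The case $w=0$ is trivial. Otherwise let $N=2^r$ satisfy $N\le w<2N$. Identify $N$ of the elements of $A$ with the vectors of $\mathbb F_2^r$. For $T\subseteq A$, let $\sigma(T)$ be the sum of the vectors that lie in $T$. Exactly $2^w/N$ sets have $\sigma(T)=0$, and for these we put $c(T)=T$.

Suppose that $\sigma(T)=v\ne0$. The space $\mathbb F_2^r$ splits into $N/2$ disjoint pairs $\{p,p+v\}$. If $T$ contains one of these pairs, let $c(T)$ be $T$ with one such pair removed, so that $\sigma(c(T))=0$. Otherwise call $T$ \emph{exceptional} and put $c(T)=T$. For each $v\neq0$, exactly $(3/4)^{N/2}2^w$ subsets of $A$ contain none of the pairs. So there are at most $N(3/4)^{N/2}2^w$ exceptional sets.

Every $R\in\mathcal R$ is exceptional or has $\sigma(R)=0$, and $|R|<2N$. Thus
\[
\sum_{R\in\mathcal R}|R|\le\bigl(2+2N^2(3/4)^{N/2}\bigr)2^w .
\]
Doubling $N$ multiplies $N^2(3/4)^{N/2}$ by $4(3/4)^{N/2}$, which is greater than $1$ for $N\le8$ and less than $1$ for $N\ge16$. So the maximum over powers of two is attained at $N=16$, where the value is less than $26$.
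\end{proof}

\begin{theorem}\label{thm:muxdepth}
For all $n\ge1$, the function $\MUX_n$ has a hazard-free formula of alternation depth at most $5$, size at most $58\cdot3^n$, and depth at most $n\log_23+11$. Consequently $\depth^\un(\MUX_n)=n\log_23+O(1)$.
\end{theorem}
\begin{proof}
For each $A\subseteq[n]$, take $c$ and $\mathcal R$ from Lemma~\ref{lem:cores} and replace $M_A$ in \eqref{eq:muxformula} by
\[
M'_A:=\bigwedge_{R\in\mathcal R}\Biggl(\ \bigvee_{i\in R}s_i\ \vee\bigwedge_{T\colon c(T)=R}\Bigl(x_{A\setminus T}\vee\bigvee_{i\in T\setminus R}s_i\Bigr)\Biggr).
\]
By distributivity, $M'_A$ and $M_A$ agree on all ternary inputs. So the new formula is hazard-free by Proposition~\ref{prop:mux3}. Its alternation depth is at most $5$. The size of $M'_A$ is at most $54\cdot2^{|A|}+3\cdot2^{|A|}$, so the total size is at most $57\cdot3^n+n2^{n-1}\le58\cdot3^n$. Lemma~\ref{lem:balance} gives depth at most $\log_2(58\cdot3^n)+5\le n\log_23+11$. The lower bound $n\log_23$ follows from \eqref{eq:iks}.
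\end{proof}

\section{Unate Subformulas and the Limit of the Method}\label{sec:unate}

\begin{definition}
A formula is \emph{$\vee$-unate} if it is a disjunction of unate formulas, and \emph{$\wedge$-unate} if it is a conjunction of unate formulas. Let $\size^\un_{\mathrm{unate}}(f)$ be the minimum size of a hazard-free formula for $f$ that has one of these two forms.
\end{definition}

A unate formula uses only the literals $\ell_{a,i}$ of some point $a$. So $\vee$-unate formulas describe the protocols in which Alice first names a point and the players then play a monotone game of their choice. The formulas $F_z$ are $\vee$-unate. The next theorem shows that no protocol of this kind, and none in which Bob names the point, does substantially better.

\begin{theorem}\label{thm:unate}
The maximum of $\size^\un_{\mathrm{unate}}(f)$ over all nonconstant $f\colon\Bool^n\to\Bool$ is at least $\Omega(n^{-3/2}(5/2)^n)$ and at most $O(n(5/2)^n)$.
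\end{theorem}

The upper bound is Theorem~\ref{thm:main}. For the lower bound we need two lemmas. We write $G\le g$ if every Boolean input that satisfies the formula $G$ also satisfies $g$, and we write $\#G$ for the number of Boolean inputs that satisfy $G$.

\begin{lemma}\label{lem:primes}
Let $G$ be a unate formula with $G\le g$. Then $G(\alpha)=1$ holds for at most $\#G$ prime implicants $\alpha$ of $g$.
\end{lemma}
\begin{proof}
Choose $a\in\Bool^n$ such that every leaf of $G$ is of the form $\ell_{a,i}$. Let $\alpha$ be a prime implicant with $G(\alpha)=1$. Suppose that $\alpha_i=1-a_i$ for some $i$, and let $\alpha'$ be $\alpha$ with this entry replaced by $\un$. The replacement only raises leaves from $0$ to $\un$, so $G(\alpha')=1$ by (F2). By (F1) and $G\le g$, the string $\alpha'$ is an implicant of $g$. This contradicts primality.

Hence $a$ is a resolution of $\alpha$, and $\alpha$ is determined by $U(\alpha)$. The map $\alpha\mapsto a^{U(\alpha)}$ is therefore injective on these prime implicants. Its values satisfy $G$ by (F1).
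\end{proof}

The second lemma combines a random function that has few zeros with the counting argument of \cite{RS42}.

\begin{lemma}\label{lem:random}
Let $n\ge13$ and $1\le k<n$. There is a nonconstant function $g\colon\Bool^n\to\Bool$ such that
\begin{enumerate}
\item[(a)] $g$ has at least $\frac1{6n}\binom nk2^{n-k}$ prime implicants, and
\item[(b)] every De Morgan formula $G\le g$ satisfies $\#G\le4\cdot2^k\cdot\size(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let each value of $g$ be $1$ with probability $n^{-1/2^k}$, independently. Then $g$ is $1$ on $t$ given points with probability $n^{-t/2^k}$.

Let $\alpha$ have exactly $k$ unstable entries. It is a prime implicant if and only if it is an implicant and none of the $n-k$ strings obtained by flipping one stable entry is an implicant. These $n-k+1$ strings describe disjoint subcubes with $2^k$ points each. So $\alpha$ is a prime implicant with probability
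\[
\frac1n\Bigl(1-\frac1n\Bigr)^{n-k}\ge\frac1n\Bigl(1-\frac1n\Bigr)^{n-1}\ge\frac1{en}.
\]
Let $X\in[0,1]$ be the fraction of the $\binom nk2^{n-k}$ such strings that are prime implicants. Then
\[
\Pr\Bigl[X\ge\frac1{6n}\Bigr]\ge\mathbb E[X]-\frac1{6n}\geq\frac1{en}-\frac1{6n}>\frac1{5n}.
\]
In this event (a) holds. Moreover $g$ is nonconstant, because it has a prime implicant with a stable entry.

There are at most $4^s\cdot2^s\cdot(2n)^s=(16n)^s$ formulas of size $s$. If such a formula $G$ has $\#G>4\cdot2^ks$, then $G\le g$ holds with probability at most $n^{-4s}$. So (b) fails with probability at most
\[
\sum_{s\ge1}\Bigl(\frac{16}{n^3}\Bigr)^s\le\frac{32}{n^3}<\frac1{5n}.
\]
Hence some $g$ has $X\ge 1/(6n)$ and satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unate}]
Let $n\geq 13$, and take $g$ from Lemma~\ref{lem:random} with $k=\lfloor n/5\rfloor$. Let $F=G_1\vee\dots\vee G_t$ be a hazard-free formula for $g$ in which each $G_j$ is unate. Then $G_j\le g$ for all $j$, and every prime implicant makes some $G_j$ equal to $1$. By Lemmas~\ref{lem:primes} and~\ref{lem:random},
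\[
\frac1{6n}\binom nk2^{n-k}\le\sum_{j=1}^t\#G_j\le4\cdot2^k\cdot\size(F).
\]
Using Stirling's formula in the last step, we obtain
\[
\size(F)\ge\frac1{24n}\binom nk2^{n-2k}
=\frac{(5/2)^n}{24n}\binom nk\Bigl(\frac15\Bigr)^k\Bigl(\frac45\Bigr)^{n-k}
=\Omega\bigl(n^{-3/2}(5/2)^n\bigr).
\]

To cover both forms, consider $f=g\oplus x_{n+1}$. Given a hazard-free $\vee$-unate formula for $f$, set $x_{n+1}=0$. Given a hazard-free $\wedge$-unate formula for $f$, negate it by De Morgan's laws and set $x_{n+1}=1$. The rules for eliminating constants are valid over $\Tri$, and $g$ is nonconstant. So in both cases we obtain a hazard-free $\vee$-unate formula for $g$ that is no larger. This proves the lower bound for functions of $n+1$ variables.
\end{proof}

\begin{remark}
London Arazi and Shpilka \cite{LS25} prove that $\size^\un(f)\le\sum_{a\in Y}\size^+(\der f(a;\cdot))$ whenever $Y\subseteq f^{-1}(1)$ contains a resolution of every prime implicant, and dually for prime implicates. This sum is at least $\size^\un_{\mathrm{unate}}(f)$, so Theorem~\ref{thm:unate} limits their method as well. Indeed, if $M$ is a monotone formula for $\der f(a;\cdot)$, then De Morgan's laws turn $\neg M(\neg\ell_{a,1},\dots,\neg\ell_{a,n})$ into a unate formula of the same size. By Proposition~\ref{prop:sides} and (F2), it is $1$ on the implicants that have $a$ as a resolution and $0$ on all implicates. By (F1), the disjunction of these formulas over $a\in Y$ satisfies \eqref{eq:criterion}.
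\end{remark}

\section{Depth Reduction for Few Alternations}\label{sec:balance}

It remains to prove Lemma~\ref{lem:balance}. The argument is the usual merging of trees by Kraft's inequality, see \cite{Gol76}.

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We use induction on $d$. For $d=0$ the formula is a literal. For $d\geq1$ it is a disjunction or a conjunction of formulas $F_1,\dots,F_t$ of alternation depth at most $d-1$. By induction we may assume that $F_j$ has depth $d_j$ with $2^{d_j}\le2^{d-1}\size(F_j)$. Let $h=\lceil\log_2\sum_j2^{d_j}\rceil$. Then $\sum_j2^{-(h-d_j)}\le1$. By Kraft's inequality there is a binary tree with $t$ leaves in which leaf $j$ has depth at most $h-d_j$. Place $F_j$ at leaf $j$, and use the top gate of the original formula at all inner nodes. The result has depth at most $h$, and $2^h<2\sum_j2^{d_j}\le2^ds$.
\end{proof}

\end{document}
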